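\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}
\crefname{fact}{Fact}{Facts}

\newcommand{\w}{\mathbf{w}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}

\title{Flip-packability: a short proof from flip-flatness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Flip-packability: a short proof from flip-flatness}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Finite Model Theory}
\keywords{monadic stability, flip-flatness, flip-packability}

\begin{document}
\hideLIPIcs
\nolinenumbers
\maketitle

\begin{abstract}
A class of graphs is \emph{monadically stable} if no first-order formula defines arbitrarily long
linear orders in its vertex-coloured members. Eleftheriadis (2026) showed that these are exactly
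the \emph{flip-packable} classes: each weighted graph has a bounded list of flipped copies such
that any heavy set of light vertices has $m$ elements far apart in one copy, and the number of
flips per copy depends only on the distance required. That proof is an induction along the Flipper
game, carried out in the flip-metric and followed by a Ramsey argument.

We give a one-page proof that uses neither the game, nor the flip-metric, nor Ramsey's theorem. Its
only graph-theoretic input is flip-flatness, which scatters a single given set. We enlarge the list
for as long as some heavy set defeats it, and observe that a long run of this process would define a
long linear order. As a by-product, packability needs no more parameters per definable flip than
flatness does at the same radius.
\end{abstract}

\section{Introduction}

First-order model checking is fixed-parameter tractable on nowhere dense classes of
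graphs~\cite{deciding}, on the more general \emph{monadically stable} classes~\cite{stablemc}, and,
by a recent result of Dreier, M\"ahlmann and Toru\'nczyk~\cite{dependentmc}, on all
\emph{monadically dependent} classes. The last two notions come from model theory~\cite{BS85}, and
much of the work on them has consisted in translating them into combinatorics
\cite{indiscernibles,flippergame,flipbreak,separability}. The translations are phrased in terms of
\emph{flips}, which exchange edges and non-edges between two sets of vertices.

The earliest of them is \emph{flip-flatness}~\cite{indiscernibles}: a class is monadically stable
if and only if, given a large set of vertices, one can move many of its elements far apart with
boundedly many flips. These flips are chosen after the set. Eleftheriadis~\cite{packability} showed
that they can be taken from a short list drawn up before the set is known, provided that the set is
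large with respect to a given assignment of non-negative weights to the vertices. This property is
called \emph{flip-packability}.

\begin{theorem}[{\cite[Theorem~1]{packability}}]\label{thm:main-intro}
A class $\C$ of graphs is monadically stable exactly when the following holds. For each radius $r$
there is $k$ such that, given $\varepsilon>0$ and $m$, there are $\delta>0$ and $t$ for which every
$G\in\C$, however weighted, admits graphs $G_1,\dots,G_t$ satisfying:
\begin{itemize}
\item each $G_i$ results from $G$ by at most $k$ flips;
\item if $X\subseteq V(G)$ has at least an $\varepsilon$-fraction of the total weight, and each
vertex of $X$ has less than a $\delta$-fraction, then in some $G_i$ there are $m$ vertices of $X$
at pairwise distance greater than $r$.
\end{itemize}
\end{theorem}

The proof in \cite{packability}, the only one we are aware of, rests on two characterisations of
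monadic stability. Flip-flatness gives the easy implication. The hard one uses the theorem of
Gajarsk\'y et al.~\cite{flippergame} that the \emph{Flipper game} has bounded length, which they
prove in two ways: from a strengthening of flip-flatness, and by stability theory in infinite
models. An induction on the length of the game, packing heavy balls at every level, then separates
the vertices in the \emph{flip-metric}, the maximum of the distances in a family of flips. Finally
Ramsey's theorem extracts a single flip.

\subparagraph*{Our contribution.}
We derive \Cref{thm:main-intro} directly from flip-flatness. Flatness is what the theorem says for
$\varepsilon=1$, so every proof must either cite it or prove it again. The passage from there to
all $\varepsilon$ turns out to take two short steps.

Call a set \emph{flat} if a bounded flip scatters it, and choose one such flip for every flat set,
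arbitrarily except that it should be definable from boundedly many vertices. The first step
involves no weights. It says that in any long sequence of vertices, the flip chosen for some early
vertices also scatters $m$ later ones. Indeed, pass to a flat subsequence and cut it into blocks of
size $m$. The flip chosen for the first $q$ blocks scatters each of them. If it never scattered a
later block, these flips would define the order of the blocks, which stability forbids.

The second step is counting. We keep a set $T$ of vertices and list the flips chosen for its flat
subsets. If a heavy set defeats the list, we record the part of it outside $T$, and add to $T$ one
vertex from each cell that the earlier records cut it into. After many rounds, some vertex $v$ lies
in many recorded sets. The vertices taken from the cells of $v$ then form a sequence that the first
step rules out.

The flips on the list are those of flip-flatness, unchanged and at the same radius. They therefore
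use the least possible number of parameters, whereas in \cite{packability} that number is the length
of the Flipper game at radius $3r$. The list itself is long, but a variant of the second step
recovers the polynomial bounds that \cite{packability} obtains as a supplement to the theorem. We do
not revisit the algorithms of that paper, or its characterisations of other notions.

\subparagraph*{Where the argument comes from.}
That flips found for a few vertices can work for many others is the idea behind the
\emph{predictable} flip-flatness of Gajarsk\'y et al.\ \cite[Theorem~9.1]{flippergame}, where the
flips are specially constructed so that five vertices determine them. Our first step is a weak
statement of this kind, which needs no special construction. Alternating between candidates and
counterexamples until a linear order appears is a classical device of stability theory, and was
brought to graph algorithms as \emph{progressive exploration} by Fabia\'nski et
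al.~\cite{progressive}. The definitions, the easy implication, and the use of maximal packings in
\Cref{sec:polynomial} are taken from \cite{packability}.

\subparagraph*{Organisation.}
\Cref{sec:prelims} states the known results we use. The whole proof of \Cref{thm:main-intro} is in
\Cref{sec:packing}, and it does not depend on anything that follows. \Cref{sec:polynomial} gives
the polynomial bounds. \Cref{app:direct} shows that our two auxiliary citations can be replaced by
elementary arguments, leaving the original flip-flatness theorem as the only imported result.

\section{Preliminaries}\label{sec:prelims}

All graphs are finite and simple, $r$ and $m$ denote positive integers, and $[n]:=\{1,\dots,n\}$.
The ball of radius $r$ around $v$ in $G$ is $B^r_G(v)$. A set is \emph{$r$-independent} in $G$ if
any two of its vertices are more than $r$ apart. Since \Cref{thm:main-intro} only speaks of
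fractions of the total weight, we take a \emph{weighting} of $G$ to be a probability distribution
$\w$ on $V(G)$. A set $X$ is \emph{$\varepsilon$-heavy} if $\w(X)\ge\varepsilon$, and a vertex $v$
is \emph{$\delta$-light} if $\w(v)<\delta$.

\subparagraph*{Monadic stability.}
A \emph{ladder of length $\ell$} for a first-order formula $\varphi(\bar x,\bar z)$ in a structure
consists of tuples $\bar b_1,\dots,\bar b_\ell$ and $\bar s_1,\dots,\bar s_\ell$ such that
$\varphi(\bar b_p,\bar s_q)$ holds if and only if $p\le q$. A class $\C$ of graphs is
\emph{monadically stable} if no formula has arbitrarily long ladders in vertex-colourings of graphs
from $\C$. This is the original definition. The one in \cite{packability}, that $\C$ does not
transduce all half-graphs, is equivalent to it by Baldwin and Shelah~\cite{BS85}; see
\cite[Section~2]{indiscernibles}. We apply it only without colours.

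\begin{fact}[\cite{BS85}]\label{fact:ladder}
If $\C$ is monadically stable, then for every formula $\varphi(\bar x,\bar z)$ in the language of
graphs there is $\ell$ such that no $G\in\C$ contains a ladder of length $\ell$ for $\varphi$.
\end{fact}

\subparagraph*{Flips.}
The \emph{flip} between sets $A,B\subseteq V(G)$ toggles every pair of distinct vertices that has
one end in $A$ and the other in $B$. If $\Pcal$ partitions $V(G)$, a \emph{$\Pcal$-flip} of $G$ is
the result of flipping between some pairs of parts, where a part may be paired with itself. Any $k$
flips produce a $\Pcal$-flip with $|\Pcal|\le4^k$. Conversely, a $\Pcal$-flip is produced by at most
$|\Pcal|^2$ flips, even by flips with $A=B$, namely inside parts and unions of two parts.

For $S\subseteq V(G)$, two vertices are in the same \emph{$S$-class} if they are equal, or lie
outside $S$ and have the same neighbours in $S$. There are at most $2^{|S|}+|S|$ such classes. An
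\emph{$S$-flip} is a $\Pcal$-flip for the partition $\Pcal$ into $S$-classes, and a
\emph{$k$-definable flip} is an $S$-flip with $|S|\le k$.

\subparagraph*{Flip-flatness.}
The following is the only characterisation of monadic stability that we need.

\begin{theorem}[\cite{indiscernibles}]\label{thm:flipflat}
For a class $\C$ of graphs, the following are equivalent.
\begin{enumerate}
\item $\C$ is monadically stable.
\item For every $r$ there are $k$ and a function $f$ on the positive integers such that, for all
$m$ and $G\in\C$, every set of at least $f(m)$ vertices of $G$ has an $m$-element subset that is
$r$-independent in a graph obtained from $G$ by at most $k$ flips.
\item The same holds with a $k$-definable flip of $G$ in place of a graph obtained by at most $k$
flips.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is \cite[Theorem~1.3]{indiscernibles}. Item (3), which clearly
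implies (2), is the form in which \cite{packability} quotes the theorem. It is usually obtained from
the conversion to definable flips of \cite{localcw,flipwidth}, stated in
\cite[Lemma~4]{separability}; \Cref{app:direct} contains a direct proof.

\section{Flip-packability}\label{sec:packing}

We prove the theorem in both of the formulations given in \cite{packability}. The second one lists
parameter sets instead of graphs.

\begin{definition}[\cite{packability}]\label{def:packing}
Let $\w$ be a weighting of $G$. An \emph{$(r,\varepsilon,\delta,m)$-flip-net of order $(k,t)$} for
$\w$ is a family $\Fcal$ of at most $t$ sets of at most $k$ vertices, such that each
$\varepsilon$-heavy set of $\delta$-light vertices has an $m$-element subset that is
$r$-independent in an $S$-flip of $G$ with $S\in\Fcal$. A class $\C$ is \emph{flip-packable} if for
all $r$, $\varepsilon>0$ and $m$, such a net exists for all weightings of all graphs in $\C$, with
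$k$ depending only on $\C$ and $r$, and with $\delta>0$ and $t$ depending only on $\C$, $r$,
$\varepsilon$ and $m$.
\end{definition}

\begin{theorem}[\cite{packability}]\label{thm:main}
The flip-packable classes of graphs are exactly the monadically stable ones.
\end{theorem}

Fix a monadically stable class $\C$ and a radius $r$, and take $k$ and $f$ from
\Cref{thm:flipflat}(3). A set $Z$ of vertices of $G\in\C$ is \emph{flat} if it is $r$-independent
in some $k$-definable flip of $G$. For each flat $Z$ choose such a flip $G_Z$ once and for all, and
let $S_Z$ be its parameter set. Subsets of flat sets are flat, and any $f(m)$ vertices include a
flat set of size $m$. For $T,X\subseteq V(G)$ we say that
\begin{quote}
$T$ \emph{$m$-serves} $X$ if, for some flat $Z\subseteq T$, some $m$-element subset of $X$ is
$r$-independent in $G_Z$.
\end{quote}
This relation is preserved when $T$ or $X$ is enlarged.

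\begin{lemma}[a prefix serves a suffix]\label{lem:prefix}
For every $m$ there is $N$ such that, for all distinct vertices $a_1,\dots,a_N$ of a graph
$G\in\C$, the set $\{a_1,\dots,a_{i-1}\}$ $m$-serves $\{a_i,\dots,a_N\}$ for some $i\in[N]$.
\end{lemma}

\begin{proof}
The edges of a $k$-definable flip are defined in $G$ by one of finitely many quantifier-free
formulas with $k$ parameters. Hence there are formulas
$\varphi_1(\bar x,\bar z),\dots,\varphi_c(\bar x,\bar z)$, depending only on $k$, $r$ and $m$, such
that for each $k$-definable flip $G'$ one of them, with suitable values of $\bar z$, says that
$x_1,\dots,x_m$ are pairwise more than $r$ apart in $G'$. By \Cref{fact:ladder} there is $\ell$
such that none of them has a ladder of length $\ell$ in $\C$. Put $N:=f(c\ell m)$.

Take a flat subset of $\{a_1,\dots,a_N\}$ of size $c\ell m$ and cut it, in the order of the
sequence, into blocks $Y_1,\dots,Y_{c\ell}$ of size $m$. Let $Z_q:=Y_1\cup\dots\cup Y_q$. For
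$p\le q$ the block $Y_p$ is $r$-independent in $G_{Z_q}$. If this failed for all $p>q$, then $\ell$
indices $q$ whose flips $G_{Z_q}$ use the same formula would give a ladder of length $\ell$ for that
formula. So $Y_p$ is $r$-independent in $G_{Z_q}$ for some $p>q$, and we let $a_i$ be the first
vertex of $Y_p$.
\end{proof}

\begin{lemma}[one set serves all heavy sets]\label{lem:serve}
Given $\varepsilon>0$ and $m$, let $N$ be as in \Cref{lem:prefix}, and put
$n:=\lceil2N/\varepsilon\rceil$ and $\delta:=\varepsilon/(2f(m))$. For every weighting $\w$ of a
graph $G\in\C$, some set of at most $2^n$ vertices $m$-serves every $\varepsilon$-heavy set of
$\delta$-light vertices.
\end{lemma}

\begin{proof}
Suppose not. We construct sets $X_1,\dots,X_n$ and
$\emptyset=T_0\subseteq T_1\subseteq\dots\subseteq T_n$ with $|T_j|\le2^j$. In round $j$, take an
$\varepsilon$-heavy set $X$ of $\delta$-light vertices that $T_{j-1}$ does not $m$-serve. Then
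$X\cap T_{j-1}$ has no flat subset of size $m$, so it has fewer than $f(m)$ vertices. Therefore
\[ X_j:=X\setminus T_{j-1}\qquad\text{has weight at least}\qquad
   \varepsilon-f(m)\,\delta=\varepsilon/2, \]
and $T_{j-1}$ does not $m$-serve $X_j$. Split $X_j$ into at most $2^{j-1}$ non-empty \emph{cells}
according to membership in $X_1,\dots,X_{j-1}$. Obtain $T_j$ from $T_{j-1}$ by adding one vertex of
each cell.

The weights of $X_1,\dots,X_n$ sum to at least $N$, so by averaging some vertex $v$ lies in $N$ of
these sets, say those with indices $j_1<\dots<j_N$. Let $a_i$ be the vertex added in round $j_i$
from the cell of $v$. It is new in that round, so $a_1,\dots,a_N$ are distinct. Like $v$, the
vertex $a_i$ lies in all of $X_{j_1},\dots,X_{j_i}$. Thus, for every $i\in[N]$,
\[ \{a_1,\dots,a_{i-1}\}\subseteq T_{j_i-1}\qquad\text{and}\qquad
   \{a_i,\dots,a_N\}\subseteq X_{j_i}. \]
Since $T_{j_i-1}$ does not $m$-serve $X_{j_i}$, this contradicts \Cref{lem:prefix}.
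\end{proof}

\begin{proof}[Proof of \Cref{thm:main-intro,thm:main}]
Let $\C$ be monadically stable. If $T$ is the set given by \Cref{lem:serve}, then
$\{S_Z:Z\subseteq T\text{ flat}\}$ is an $(r,\varepsilon,\delta,m)$-flip-net of order
$(k,2^{2^n})$. As $k$ was chosen before $\varepsilon$ and $m$, the class is flip-packable.

A flip-packable class has the property in \Cref{thm:main-intro}: list all $S$-flips for all $S$ in
the net. With $k':=(2^k+k)^2$, each $S$ contributes at most $2^{k'}$ graphs, each obtained by at
most $k'$ flips.

Finally, assume the property in \Cref{thm:main-intro}, and take $\varepsilon=1$. A set $A$ of more
than $1/\delta$ vertices is a $1$-heavy set of $\delta$-light vertices for the uniform distribution
on $A$. So $m$ of its vertices are $r$-independent after at most $k$ flips. This is
\Cref{thm:flipflat}(2), and $\C$ is monadically stable.
\end{proof}

\begin{remark}\label{rem:optimal}
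Applied to flip-nets of order $(k,t)$, the last paragraph gives \Cref{thm:flipflat}(3) with the
same $k$. Hence, at every radius, the least $k$ in \Cref{def:packing} equals the least $k$ in
\Cref{thm:flipflat}(3).
\end{remark}

\section{Polynomial margins}\label{sec:polynomial}

The net constructed above has size doubly exponential in $N/\varepsilon$. In
\cite[Section~6]{packability}, polynomial bounds on $t$ and $1/\delta$ are obtained by combining the
Flipper game with a metric conversion lemma of \cite{separability}. They also follow from the case
$m=2$ of \Cref{lem:prefix}, once the cells are replaced by maximal packings.

\begin{proposition}\label{prop:polynomial}
Let $\C$ be monadically stable. For every $r$ there are $k$ and $d$ such that, for all
$\varepsilon\in(0,1]$ and $m\ge2$, every weighting of a graph $G\in\C$ has an
$(r,\varepsilon,(\varepsilon/m)^d,m)$-flip-net of order $(k,(m/\varepsilon)^d)$.
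\end{proposition}

\begin{proof}
Define $k$, flat sets, $G_Z$ and $S_Z$ as in \Cref{sec:packing}, but at radius $2r$. Let $N$ be
given by \Cref{lem:prefix} for $2$-serving; it depends only on $\C$ and $r$. Call a set
\emph{$T$-tight} if $T$ does not $2$-serve it, that is, if its vertices are pairwise within distance
$2r$ in $G_Z$ for every flat $Z\subseteq T$. Put
\[ M:=m^{2^N},\qquad\varepsilon_0:=\varepsilon,\qquad\eta_i:=\frac{\varepsilon_i}{3M},\qquad
   \varepsilon_{i+1}:=\eta_i^2,\qquad\delta:=\frac{\varepsilon_N}{N}. \]
We build a tree of pairs $(C,T)$ with root $(V(G),\emptyset)$. At a node $(C,T)$ of depth $i<N$,
take a maximal family of disjoint $T$-tight subsets of $C\setminus T$, each of weight at least
$\eta_i$. For each of its at most $1/\eta_i$ members $P$, pick $a\in P$ and create the child
$(P,T\cup\{a\})$. Let $\Fcal$ consist of the sets $S_Z$, for all nodes $(C,T)$ and flat
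$Z\subseteq T$. Both $|\Fcal|$ and $1/\delta$ are at most $(m/\varepsilon)^d$ for some $d$
depending only on $N$.

Suppose that an $\varepsilon$-heavy set $X$ of $\delta$-light vertices has no $r$-independent subset
of size $m$ in any of these graphs $G_Z$. In each of them, fewer than $m$ balls of radius $r$ then
cover $X$. Intersecting these covers splits $X$ into at most $M$ sets that are $T$-tight, for any
given node $(C,T)$.

Let $(C,T)$ be a node of depth $i<N$ with $\w(X\cap C)\ge\varepsilon_i$; the root is one. Some
$T$-tight $Q\subseteq X\cap C$ has weight at least $3\eta_i$. The part of $Q$ in $T$ weighs at most
$N\delta\le\eta_i$. The part of $Q\setminus T$ missed by the family chosen at $(C,T)$ weighs less
than $\eta_i$, by maximality. So the family covers weight at least $\eta_i$ of $Q$, and one of its
members $P$ has $\w(X\cap P)\ge\eta_i^2=\varepsilon_{i+1}$.

Repeating this gives a branch $(C_i,\{a_1,\dots,a_i\})$, $0\le i\le N$, in which the $a_i$ are
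distinct. For each $i\in[N]$, the set $C_i$ contains $a_i,\dots,a_N$ and is
$\{a_1,\dots,a_{i-1}\}$-tight. This contradicts \Cref{lem:prefix}.
\end{proof}

\appendix

\section{Doing without the auxiliary citations}\label{app:direct}

Apart from the equivalence of (1) and (2) in \Cref{thm:flipflat}, we used two standard results:
item (3) of that theorem, and \Cref{fact:ladder} in the proof of \Cref{lem:prefix}. Here we replace
both by one elementary lemma. Its first part reads a flip off sample vertices, in the spirit of
\cite{indiscernibles,flippergame}. Its second part is a hands-on case of first-order locality,
which is applied to definable flips in \cite{separability}.

Flatness and packability at a given radius imply the same at smaller radii, so it is enough to treat
$r=2\rho$ with $\rho\ge1$. A set is $2\rho$-independent precisely when the balls of radius $\rho$
around its vertices are disjoint.

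\subparagraph*{Setting.}
Let $H$ be a $\Pcal$-flip of a graph $G$. Let $\chi(u,v)\in\{0,1\}$ record whether the parts of $u$
and $v$ form a flipped pair. Then $\chi$ is symmetric, and
\[ \text{if $u\ne v$ and $uv\notin E(H)$, then}\quad\chi(u,v)=1\iff uv\in E(G). \tag{$*$} \]
Call a set $A$ \emph{uniform} if it is $2\rho$-independent in $H$ and, for each $0\le i<\rho$, the
balls $B^i_H(a)$ with $a\in A$ all meet the same parts of $\Pcal$. Sorting vertices $a$ by the
values $\min(\rho,\dist_H(a,P))$, $P\in\Pcal$, shows that a $2\rho$-independent set of size
$(\rho+1)^{|\Pcal|}n$ has a uniform subset of size $n$.

For a uniform $A$ and any $S\subseteq V(G)$, put
\[ A_S:=\{a\in A:B^\rho_H(a)\cap S=\emptyset\},\qquad U_S:=\bigcup_{a\in A_S}B^{\rho-1}_H(a). \]
We have $|A\setminus A_S|\le|S|$. A vertex of $U_S$ is neither in $S$ nor $H$-adjacent to $S$. By
$(*)$, two vertices of $U_S$ in the same part of $\Pcal$ are therefore in the same $S$-class. Say
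that an $S$-flip $G'$ of $G$ \emph{imitates} $H$ if every vertex of $U_S$ has the same neighbours in
$G'$ as in $H$. In that case $B^\rho_{G'}(a)=B^\rho_H(a)$ for all $a\in A_S$, so $A_S$ is
$2\rho$-independent in $G'$.

\begin{lemma}\label{lem:imitate}
Let $A$ be uniform, with $|A|\ge3$.
\begin{enumerate}
\item For some $S$ with $|S|\le3|\Pcal|$, some $S$-flip of $G$ imitates $H$.
\item For every $S$, an $S$-flip $G'$ of $G$ imitates $H$ as soon as three vertices of $A_S$ form
a $2\rho$-independent set in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix three vertices $z_1,z_2,z_3\in A$. From each part that meets the balls
$B^{\rho-1}_H(z_j)$, put three vertices into $S$, one in each ball. From every other part put one
vertex into $S$.

We claim that for $u\in U_S$ and $v\in V(G)$ the value $\chi(u,v)$ depends only on the $S$-classes
$[u]$ and $[v]$. First fix $v$, and take $s\in S$ in its part. Then $\chi(u,v)=\chi(u,s)$, which by
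$(*)$ equals $1$ exactly when $us\in E(G)$, and this depends only on $[u]$. Next fix $u$. If
$v\in S$, its class is a singleton. Otherwise $v$ is $H$-adjacent to at most one of the three
vertices of $S$ in the part of $u$, as the balls $B^\rho_H(z_j)$ are disjoint. By $(*)$, we have
$\chi(u,v)=1$ exactly when $v$ is $G$-adjacent to at least two of the three, and this depends only
on $[v]$.

Let $G'$ flip those unordered pairs $\{[u],[v]\}$ for which $u\in U_S$ and $\chi(u,v)=1$. If both
classes meet $U_S$, the two ways of ordering the pair give the same value, by the claim and the
symmetry of $\chi$. So for $u\in U_S$ and $v\ne u$, the pair $uv$ is toggled in $G'$ if and only if
it is toggled in $H$.

(2) Let $z_1,z_2,z_3\in A_S$ be the three vertices, and suppose that $G'$ does not imitate $H$. Take
the least $i<\rho$ for which there are $a\in A_S$, $u\in B^i_H(a)$ and $v$ such that $uv$ is an edge
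in exactly one of $H$ and $G'$. By minimality, $B^i_{G'}(z_j)=B^i_H(z_j)$ for each $j$. By
uniformity this ball contains a vertex $u_j$ in the part of $u$, and hence in the $S$-class of $u$.
So either $v=u_j$, or $u_jv$ is an edge in exactly one of $H$ and $G'$. In both cases $v$ is within
distance $\rho$ of $z_j$ in $H$ or in $G'$. The same graph occurs for two values of $j$, although
$\{z_1,z_2,z_3\}$ is $2\rho$-independent in both graphs, a contradiction.
\end{proof}

\begin{proof}[Proof that (2) implies (3) in \Cref{thm:flipflat}]
Take $k$ and $f$ from (2) at radius $2\rho$, and let $b:=4^k$. Any $f\big((\rho+1)^b(m+3b)\big)$
vertices include a set $A$ of size $m+3b$ that is uniform for some $\Pcal$-flip with
$|\Pcal|\le b$. \Cref{lem:imitate}(1) gives a $3b$-definable flip in which $A_S$ is
$2\rho$-independent, and $|A_S|\ge m$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:prefix} for $r=2\rho$, without \Cref{fact:ladder}]
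Let $k$ and $f$ be as in \Cref{sec:packing}, and put
\[ N:=f\big((\rho+1)^{2^k+k}(2k+m+3)\big). \]
Then $\{a_1,\dots,a_N\}$ includes a set $A$ of size $2k+m+3$ that is uniform for some $k$-definable
flip $H$. The first $k+3$ vertices of $A$ form a flat set $Z$. With $S:=S_Z$, the set $A_S$ contains
at least three vertices of $Z$ and at least $m$ vertices of $A\setminus Z$. By
\Cref{lem:imitate}(2), $G_Z$ imitates $H$, so these $m$ vertices form an $r$-independent set in
$G_Z$. Let $a_i$ be the first vertex of $A\setminus Z$.
\end{proof}

\end{document}
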